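\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Inverse problem for the Sturm-Liouville operator with unbounded operator potential and general self-adjoint boundary conditions}
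\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} A matrix Sturm-Liouville operator with potential of class $W_2^{-1}$ and separated self-adjoint boundary conditions is known to be determined by its eigenvalues and weight matrices. We extend this theorem to equations in an arbitrary separable Hilbert space, with unbounded operator potentials and with boundary conditions that may couple the two endpoints. The data are still taken at one endpoint. The potential is the sum of a Lipschitz term of order $2$, a bounded measurable term of order $3/2$, and a term of class $W_2^{-1}$, all of them unknown. The result is sharp: uniqueness fails if $3/2$ is replaced by any larger number, or if the Lipschitz condition is replaced by any weaker H\"older condition.

\medskip

{\bf Keywords:} operator Sturm-Liouville equation; singular potential; non-separated boundary conditions; inverse problem; uniqueness theorem; Carleman estimate.

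\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B24 34G10 34L40 35B60 35R30

\section{Introduction}

This paper deals with the recovery of the potential in the expression $-Y'' + Q(x)Y$ from spectral data. For Hermitian $(m\times m)$-matrix potentials of class $W_2^{-1}$ and arbitrary separated self-adjoint boundary conditions, Bondarenko \cite[Theorem~6.1]{B1} proved that the eigenvalues and the weight matrices determine the operator. We show that this remains true for infinitely many channels and unbounded $Q(x)$, and we find the order of unboundedness at which it ceases to be true.

To state the problem, fix a separable complex Hilbert space $\fH$ and a self-adjoint operator $\Lambda\ge I$ in it. Let $\fH_r$, $r\in\mathbb R$, be the scale of spaces with the norms $|\Lambda^r e|$. A bounded operator from $\fH_{r}$ to $\fH_{-r}$ is said to have {\it order} $2r$. Consider the equation
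\begin{equation}\label{eqv}
\ell Y := -Y''+Q(x)Y=\la Y,\quad x\in(0,\pi),\qquad Q=A+B+\sigma',
\end{equation}
for $\fH$-valued functions $Y$. The coefficients are symmetric and weakly measurable, and they satisfy the following conditions.
\begin{itemize}
\item[(A)] $A(x)\colon\fH_1\to\fH_{-1}$ is bounded and Lipschitz in $x$ in the operator norm. Moreover, $\langle e,A(x)e\rangle\ge c|\Lambda e|^2-C|e|^2$ with $c>0$.
\item[(B)] $B(x)\colon\fH_{3/4}\to\fH_{-3/4}$ is bounded uniformly in $x$.
\item[(S)] $\sigma(x)\colon\fH\to\fH$ is bounded, and $\|\sigma(\cdot)\|\in L_2(0,\pi)$.
\end{itemize}
No commutation relations are assumed. With the quasi-derivative $Y^{[1]}=Y'-\sigma Y$, the boundary conditions are
\begin{equation}\label{bc}
T^{\perp}\mathbf y=0,\quad T(\mathbf y^{[1]}-H\mathbf y)=0,\qquad
\mathbf y:=\begin{bmatrix}Y(0)\\ Y(\pi)\end{bmatrix},\quad
\mathbf y^{[1]}:=\begin{bmatrix}Y^{[1]}(0)\\ -Y^{[1]}(\pi)\end{bmatrix}.
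\end{equation}
Here $T$ is an orthogonal projection in $\fH\oplus\fH$, $T^\perp=I-T$, and $H=THT$ is bounded and self-adjoint. For $\fH=\mathbb C^m$, every self-adjoint two-point condition has this form (see \cite{Kuch}). The problem of \cite{B1} corresponds to $\fH=\mathbb C^m$, $A=B=0$, and the separated conditions
\begin{equation}\label{sep}
T=\diag(T_1,T_2),\qquad H=\diag(0,-H_2).
\end{equation}

For finite matrices the theory is well developed. Uniqueness for regular potentials with general separated conditions was studied in \cite{CM,Xu}, and distributional potentials were treated in \cite{MT,EGNST}. The theorem of \cite{B1} was followed by a characterization of the spectral data \cite{B2}, by a uniqueness theorem on the half-line \cite{XP}, and by uniform stability for square-integrable potentials \cite{B3}. For the spectral theory of equations with operator coefficients we refer to \cite{GG,GWZ}. The standard tools for the inverse problem, transformation operators and spectral mappings, are built from solutions of the Cauchy problem. When $\Lambda$ is unbounded, the Cauchy problem for \eqref{eqv} is ill-posed, so these tools are not available.

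The closest results with unbounded $\Lambda$ concern elliptic partial differential operators. They include the multidimensional Borg-Levinson theorem \cite{NSU} and the results of Belishev's boundary control method \cite{BK}, in particular those for metrics of limited smoothness \cite{AKKLT}, for vector bundles \cite{KOP}, and for partial data \cite{KMO}. That method rests on Tataru's unique continuation theorem \cite{Tat}. In these works the operators are local, and their leading coefficients are at least $C^1$ in all variables. We are not aware of an earlier uniqueness theorem for the class (A), (B), (S).

We obtain two main results. {\it First}, the spectral data at $x=0$ determine the potential $Q$ and the boundary conditions (Theorems~\ref{thm:uniq} and~\ref{thm:sep}). This contains \cite[Theorem~6.1]{B1} and removes three of its restrictions: the finite dimension, the boundedness of the values of the coefficients, and the separation of the boundary conditions. {\it Second}, conditions (A) and (B) are optimal in their scales (Theorem~\ref{thm:sharp}). Uniqueness holds for all bounded measurable $B$ of order $\gamma<2$ if and only if $\gamma\le 3/2$. It holds for all $A$ of H\"older exponent $\gamma\le1$ if and only if $\gamma=1$. We do not decide the case of log-Lipschitz $A$, and we do not study characterization or stability.

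From the boundary control method we borrow the idea of recognizing in the data the functions supported at a given distance from the boundary. We do this with the heat equation in place of the wave equation. The key step is Theorem~\ref{thm:ucp}: if the Cauchy data of a solution decay like $\exp(-a^2/(4s))$ as $s\to0$, then its initial value vanishes on $(0,a)$. The exact constant $1/4$ is essential. We reach it by a parabolic Carleman estimate with a specially constructed weight.

The paper is organized as follows. Section~2 introduces the operator and its spectral data. Section~3 contains the Carleman estimate, and Section~4 the unique continuation theorem. The uniqueness theorems are proved in Section~5, and their sharpness in Section~6. The Appendix gives applications to infinite graphs and to elliptic operators in cylinders.

We use the following notations.
\begin{itemize}
\item $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar product of $\fH$, antilinear in the first argument. The same brackets denote the pairing of $\fH_r$ with $\fH_{-r}$, and $e^\dagger:=\langle e,\cdot\rangle$.
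\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product of $\cH:=L_2((0,\pi);\fH)$.
\item $\cW(\mathcal I):=W_2^1(\mathcal I;\fH)\cap L_2(\mathcal I;\fH_1)$ for an interval $\mathcal I$, and $\cW:=\cW(0,\pi)$.
\item A function $h(s)$ with values in a normed space {\it has rate} $c$ if $h(s)=O(\exp(-c'/s))$ as $s\to+0$ for every $c'<c$.
\end{itemize}

\section{Structural properties}

In this section, we define the operator and its spectral data, and we prove two estimates for the heat semigroup.

The trace map $Y\mapsto Y(x)$ is bounded from $\cW$ to $\fH_{1/2}$ (see \cite[Ch.~1, \S3]{LM}). The map $e\mapsto \exp(-x\Lambda)e$ is bounded from $\fH_{1/2}$ to $\cW(0,\infty)$. For $Y,Z\in\cW$, put
\begin{align*}
\fl(Z,Y)&:=\int_0^\pi\bigl(\langle Z',Y'\rangle+\langle Z,AY\rangle\bigr)\,dx+\fb(Z,Y),\\
\fb(Z,Y)&:=\int_0^\pi\bigl(\langle Z,BY\rangle-\langle Z',\sigma Y\rangle-\langle Z,\sigma Y'\rangle\bigr)\,dx.
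\end{align*}
For $k\ge1$, both $k^{1/2}\sup|Y|$ and $k^{1/4}\|\Lambda^{3/4}Y\|$ are bounded by $C(\|Y\|_{\cW}+k\|Y\|)$. Hence
\begin{equation}\label{estb}
|\fb(Z,Y)|\le Ck^{-1/2}(\|Z\|_{\cW}+k\|Z\|)(\|Y\|_{\cW}+k\|Y\|),\quad k\ge1.
\end{equation}
For a real Lipschitz function $\chi$, we have $\fb(\chi Z,Y)=\fb(Z,\chi Y)$, and so
\begin{gather}\label{comm}
\fl(\chi Z,Y)-\fl(Z,\chi Y)=(\chi'Z,Y')-(\chi'Z',Y),\\ \label{ims}
\re\fl(\chi^2Y,Y)=\fl(\chi Y,\chi Y)-\|\chi'Y\|^2.
\end{gather}

For $Y\in\cW$ and $f\in\cH$, the equality $\ell Y=f$ means that $\fl(Z,Y)=(Z,f)$ for all $Z\in\cW$ vanishing at both ends. In this case Green's formula
\begin{equation}\label{green}
(Z,\ell Y)=\fl(Z,Y)+\langle Z(0),Y^{[1]}(0)\rangle-\langle Z(\pi),Y^{[1]}(\pi)\rangle,\quad Z\in\cW,
\end{equation}
defines $Y^{[1]}(0),Y^{[1]}(\pi)\in\fH_{-1/2}$. The same formula on $(b,\pi)$, $0\le b<\pi$, defines the Cauchy data
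$$
\Gamma_bY:=(Y(b),Y^{[1]}(b))\in\mathfrak G:=\fH_{1/2}\oplus\fH_{-1/2},\qquad \Gamma:=\Gamma_0.
$$
Taking $Z$ supported near $b$, we get, for small $\eps>0$,
\begin{equation}\label{trace}
\|\Gamma_bY\|_{\mathfrak G}\le C_\eps\bigl(\|Y\|_{\cW(b,b+\eps)}+\|\ell Y\|_{L_2(b,b+\eps)}\bigr).
\end{equation}

By \eqref{estb}, the form
$$
\ft(Z,Y):=\fl(Z,Y)+\langle\mathbf z,H\mathbf y\rangle\quad\text{on}\quad\mathcal V:=\{Y\in\cW\colon T^\perp\mathbf y=0\}
$$
is closed and bounded below. Let $L$ be the corresponding self-adjoint operator, and let $E$ be its spectral measure. Then $L$ acts by $\ell$ on the functions that satisfy \eqref{bc}. The second condition there means that $\mathbf y^{[1]}-H\mathbf y$ annihilates $\mathcal R:=\Ran T\cap(\fH_{1/2}\oplus\fH_{1/2})$. Since $\mathcal V$ depends only on $\mathcal R$, we assume without loss of generality that $\mathcal R$ is dense in $\Ran T$.

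The map $\Gamma$ is bounded on the domain $\mathcal D(L)$ with the graph norm. The {\it spectral data} of $L$ are the operators
$$
\al(\Delta):=\Gamma E(\Delta)\,(\Gamma E(\Delta))^*,\qquad \Delta\subset\mathbb R\ \text{a bounded Borel set}.
$$
If $\Lambda^{-1}$ is compact, then $L$ has an orthonormal basis of eigenfunctions $Y_n$ with eigenvalues $\la_n\to\infty$. In this case $\al$ consists of the eigenvalues $\mu$ and the weights $\sum_{\la_n=\mu}\Gamma Y_n(\Gamma Y_n)^*$.

In the separated case \eqref{sep}, put $V_1^\perp Y:=Y(0)+Y^{[1]}(0)\in\fH_{-1/2}$ for $Y\in\mathcal D(L)$. The {\it reduced spectral data} $\al^\circ$ are defined like $\al$, with $V_1^\perp$ in place of $\Gamma$. For $\fH=\mathbb C^m$, these are exactly the data of \cite{B1}. Indeed, on $\mathcal D(L)$ our $V_1^\perp Y$ equals the form $T_1Y(0)+T_1^\perp Y^{[1]}(0)$ used there. Put $v_n=V_1^\perp Y_n$. By Green's formula, the Weyl solution has the Fourier coefficients $v_n^\dagger/(\la-\la_n)$. Hence the residue of the Weyl matrix at $\mu$ is $\sum_{\la_n=\mu}v_nv_n^\dagger$.

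Adding a constant to $A$ shifts the spectrum and does not change $\Gamma$. So, in the rest of this section and in Sections~3--5, we may assume that
\begin{equation}\label{pos}
\langle e,A(x)e\rangle\ge c|\Lambda e|^2,\qquad \ft(Y,Y)\ge c\|Y\|_{\cW}^2,\qquad c>0.
\end{equation}

A {\it tempered solution} on $(b,\pi)$ is a function $u\in C^\infty((0,1];\cW(b,\pi))$ such that
$$
u_s+\ell u=0,\qquad \|\partial_s^ju(s)\|_{\cW(b,\pi)}\le C_js^{-j-1},\quad j\ge0.
$$
No boundary conditions are imposed. By the spectral theorem, $\exp(-sL)f$ is tempered for every $f\in\cH$.

\begin{lem}\label{lem:interp}
Let $u$ be tempered, let $\Pi$ be a bounded operator from $\cW(b,\pi)$ to a Hilbert space, and let $c>0$, $0<t_0<1$. Suppose that $\bigl(\int_{t_0}^1\|\Pi u(st)\|^2dt\bigr)^{1/2}$ has rate $c$, which is the case if $\Pi u(s)$ has rate $c$. Then $\Pi u(s)$ and $\Pi u_s(s)$ have rate $c$.
\end{lem}

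\begin{proof}
The function $h(t)=\Pi u(st)$ is $O(s^{-1})$ in $W_2^n(t_0,1)$ for each $n$. Apply the inequality
$$
\|h(1)\|+\|h'(1)\|\le C\|h\|_{W_2^2}\le C_n\|h\|_{L_2}^{1-2/n}\|h\|_{W_2^n}^{2/n}
$$
with arbitrarily large $n$.
\end{proof}

The next lemma is a version of the Davies-Gaffney estimate \cite{Dav}.

\begin{lem}\label{lem:DG}
Let $b\ge0$ and $0<2\eps<a$. Suppose that $f\in\cH$ is supported in $[b+a,\pi-a]$, and put $u(s)=\exp(-sL)f$. Then $\|u(s)\|_{\cW(0,b+\eps)}+\|u_s(s)\|_{L_2(0,b+\eps)}$ has rate $(a-2\eps)^2/4$.
\end{lem}

\begin{proof}
If $\chi(0)=\chi(\pi)$, then multiplication by $\chi$ preserves $\mathcal V$, and \eqref{ims} holds for $\ft$. Take $\chi=\exp(\mu d)$, where $\mu>0$ and $d(x)=\min\{a-2\eps,\operatorname{dist}(x,\operatorname{supp}f)\}$. Then
$$
\tfrac{d}{ds}\|\chi u\|^2=-2\re\ft(\chi^2u,u)\le2\mu^2\|\chi u\|^2 .
$$
On $\mathcal I=(0,b+2\eps)\cup(\pi-2\eps,\pi)$ this gives $\|u(s)\|_{L_2(\mathcal I)}\le\exp(\mu^2s-\mu(a-2\eps))\|f\|$. Choose $\mu=(a-2\eps)/(2s)$ and use Lemma~\ref{lem:interp}. We find that $u$ and $u_s$ have the required rate in $L_2(\mathcal I)$.

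Now let $\chi$ be a smooth function equal to $1$ on $[0,b+\eps]\cup[\pi-\eps,\pi]$ and to $0$ on $(0,\pi)\setminus\mathcal I$. By \eqref{ims} and \eqref{pos}, $c\|\chi u\|^2_{\cW}\le\|\chi u\|\,\|\chi u_s\|+\|\chi'u\|^2$. This proves the lemma.
\end{proof}

\section{Carleman estimate}

In this section, we prove a weighted estimate for $\tau\partial_t+\ell$ and construct the weight to be used in it.

Extend $A$ to $\mathbb R$ by its values at the endpoints, and extend $B$ and $\sigma$ by zero. We regard $\ell$ as a map from $\cW(\mathbb R)$ to its antidual. For functions $v(x,t)$ on $\mathbb R\times(0,2)$, the symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2$ on this strip. Put
$$
\|v\|_k^2:=\iint\bigl(|v_x|^2+\langle v,Av\rangle+k^2|v|^2\bigr)\,dx\,dt,
$$
and denote the dual norm by $\|\cdot\|_{k}^*$. By (A), \eqref{estb}, and \eqref{pos}, there is $\varkappa\ge1$ such that
\begin{equation}\label{kappa}
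|\langle e,A'(x)e\rangle|\le\varkappa\langle e,A(x)e\rangle\ \ \text{a.e.},\qquad
\|(B+\sigma')v\|_k^*\le\varkappa k^{-1/2}\|v\|_k,\quad k\ge1.
\end{equation}
Here $A'$ is the weak derivative. Fix $K:=100\varkappa^2$.

\begin{thm}\label{thm:carl}
Let $\phi(x,t)$ be real and smooth near $(x_0,1)$, and put $p:=\phi_x^2+\phi_t$. Suppose that
\begin{equation}\label{convex}
\phi_{xx}>0,\qquad 0<p\le\phi_x^2,\qquad p_t+2\phi_xp_x>4K|\phi_x|\,p\qquad\text{at }(x_0,1).
\end{equation}
Then there is a disk $\mathcal O'$ centered at $(x_0,1)$ such that, for all large $\tau$ and $k:=\tau\sqrt{p(x_0,1)}$,
$$
\|\exp(\tau\phi)w\|_k\le k^{1/2}\|\exp(\tau\phi)(\tau\partial_t+\ell)w\|_k^*
$$
for every $w\in C^1((0,2);\cW(\mathbb R))$ with compact support in $\mathcal O'$.
\end{thm}

\begin{proof}
We may assume that $\phi\in C_0^\infty(\mathbb R^2)$. Let $r$ and $p_0$ be the values of $|\phi_x|$ and $p$ at $(x_0,1)$, so that $k\le\tau r$. Choose a disk $\mathcal O$ centered at this point, of radius less than $1$, in which
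\begin{equation}\label{inO}
\phi_{xx}>0,\quad|\phi_x|\le2r,\quad0<p\le2p_0,\quad p_t+2\phi_xp_x-2Krp\ge2Krp_0.
\end{equation}
Let $\mathcal O'$ be the concentric disk of half the radius. Denote by $L_0$ the self-adjoint operator $-\partial_x^2+A$ with the form domain $\cW(\mathbb R)$. We use the standard splitting into symmetric and skew-symmetric parts (cf. \cite{EKPV}):
\begin{gather*}
\exp(\tau\phi)(\tau\partial_t+L_0)\exp(-\tau\phi)=S+N,\\
S:=L_0-\tau^2p,\qquad N:=\tau(\partial_t+2\phi_x\partial_x+\phi_{xx}).
\end{gather*}

{\bf Step 1.} Suppose that $v$ has compact support in $\mathcal O$, $\|v\|_k<\infty$, and $(S+N)v\in L_2$. We claim that, for large $\tau$,
\begin{equation}\label{L2}
Kk\|v\|_k^2\le\|(S+N)v\|^2.
\end{equation}
We have $(\tau\partial_t+L_0)v\in L_2$. The Fourier transform in $t$ and the spectral theorem give $v_t,L_0v\in L_2$. After mollifying in $t$, we may assume that $v$ is smooth in $t$ with values in $\mathcal D(L_0)$.

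For $Y\in\mathcal D(L_0)$, the difference quotient $D_hY$ satisfies $L_0D_hY=D_hL_0Y-(D_hA)Y(\cdot+h)$. By (A), the right-hand side is bounded in the antidual of $\cW(\mathbb R)$ uniformly in $h$. Hence $\|Y'\|_{\cW(\mathbb R)}\le C\|L_0Y\|$. Thus $v_{xx}$, $\Lambda v_x$, and $Av$ belong to $L_2$, and we may integrate by parts:
\begin{align*}
2\re(-v_{xx},Nv)&=\tau\iint\bigl(4\phi_{xx}|v_x|^2-\phi_{xxxx}|v|^2\bigr),\\
2\re(Av,Nv)&=-2\tau\iint\phi_x\langle v,A'v\rangle,\\
2\re(-\tau^2pv,Nv)&=\tau^3\iint(p_t+2\phi_xp_x)|v|^2.
\end{align*}
Add these identities and the term $2Kr\tau(v,Sv)$. By \eqref{kappa} and \eqref{inO},
$$
2\re(Sv,Nv)+2Kr\tau(v,Sv)\ge Kr\tau\bigl(\|v\|_k^2+k^2\|v\|^2\bigr)-C\tau\|v\|^2.
$$
The left-hand side is at most $\|(S+N)v\|^2+K^2r^2\tau^2\|v\|^2$. Since $\tau k^2=p_0\tau^3$ and $r\tau\ge k$, we obtain \eqref{L2}.

\smallskip

{\bf Step 2.} Let $v=\exp(\tau\phi)w$ and $g=(S+N)v$. Consider the Cauchy problem
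$$
Rz:=(N+L_0+k^2)z=g,\qquad z|_{t=0}=0.
$$
The spatial part of $R$ is given by a bounded form on $\cW(\mathbb R)$, whose real part is the coercive form of $L_0+k^2$. By Lions' existence theorem for such forms \cite[Ch.~3, \S4]{LM}, there is a solution $z\in L_2((0,2);\cW(\mathbb R))$. The energy identity gives $\|z\|_k\le\|g\|_k^*$.

Fix $\chi\in C_0^\infty(\mathcal O)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal O'$. Since $\chi g=g$,
$$
(S+N)(v-\chi z)=(\tau^2p+k^2)\chi z-\tau(\chi_t+2\phi_x\chi_x)z+2\chi_xz_x+\chi_{xx}z.
$$
The $L_2$-norm of the right-hand side is at most $(3k+C)\|z\|_k$, where $C$ does not depend on $\tau$. Apply \eqref{L2} to $v-\chi z$, and note that $\|\chi z\|_k\le C\|z\|_k$. For large $\tau$, we get
\begin{equation}\label{dual}
\|v\|_k\le5(k/K)^{1/2}\|g\|_k^*=\frac{k^{1/2}}{2\varkappa}\|g\|_k^*.
\end{equation}

{\bf Step 3.} The operator $B+\sigma'$ commutes with multiplication by smooth scalar functions. So $g=\exp(\tau\phi)(\tau\partial_t+\ell)w-(B+\sigma')v$. By \eqref{kappa}, the last term contributes at most $\frac12\|v\|_k$ to the right-hand side of \eqref{dual}, and it can be absorbed.
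\end{proof}

The Gaussian weight $\phi=x^2/(4t)$ has $p\equiv0$, so it does not satisfy \eqref{convex}. We replace $y^2/4$ by an admissible profile that is only slightly larger.

\begin{lem}\label{lem:weight}
Let $0<a_1<a\le\pi$. There is a smooth function $\Psi$ on a neighborhood of $[0,a_1]$ such that $\Psi(0)=0$, $\Psi(a_1)<a^2/4$, and
\begin{equation}\label{ode}
\Psi'>0,\quad\Psi''>0,\quad F:=(\Psi')^2-\Psi>0,\quad\Psi'F'=F(1+3K\Psi').
\end{equation}
\end{lem}

\begin{proof}
For $0<\de<1$, solve the system
$$
\Psi'=\sqrt{\Psi+F},\qquad F'=F\bigl((\Psi+F)^{-1/2}+3K\bigr),\qquad\Psi(0)=0,\quad F(0)=\de^2.
$$
Put $G=\Psi/F$. Direct differentiation gives
$$
\Psi''=\frac12+\frac{1+3K\Psi'}{2(1+G)},\qquad G'=\frac1{\Psi'}-3KG.
$$
For $y\ge0$, we have $F>0$ and $G\ge0$, so $0<\Psi''\le1+\frac32K\Psi'$. Hence the solution exists on a neighborhood of $[0,\pi]$ and satisfies \eqref{ode}. Moreover, $\Psi'(y)\le C(\de+y)$ on $[0,\pi]$, with $C$ independent of $\de$. Therefore
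$$
G(y)\ge\exp(-3K\pi)\int_0^y\frac{d\eta}{C(\de+\eta)}\to\infty\quad\text{as }\de\to0,\qquad y>0.
$$
So $\Psi''\to1/2$ boundedly, and $\Psi(a_1)\to a_1^2/4$. It remains to take $\de$ small.
\end{proof}

\section{Unique continuation and completeness}

In this section, we prove a converse to Lemma~\ref{lem:DG} with the same constant. It plays the role that Tataru's theorem \cite{Tat} plays in the boundary control method.

\begin{thm}\label{thm:ucp}
Let $u$ be a tempered solution on $(b,\pi)$ such that $u(s)\to f$ in $L_2$ as $s\to0$, and let $0<a\le\pi-b$. If $\Gamma_bu(s)$ has rate $a^2/4$, then $f=0$ a.e. on $(b,b+a)$.
\end{thm}

\begin{proof}
The position of the left endpoint plays no role, so we write the proof for $b=0$.

\smallskip

{\bf Step 1.} Extend $u$ to $x<0$ by $u(s,x)=\exp(x\Lambda)u(s,0)$. By Lemma~\ref{lem:interp}, $u$ and $u_s$ have rate $a^2/4$ in $\cW(-\infty,0)$. By \eqref{green}, we have $u_s+\ell u=g$ on $(-\infty,\pi)$, where $g(s)$ is the functional
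$$
Z\mapsto-\langle Z(0),u^{[1]}(s,0)\rangle+\int_{-\infty}^0\bigl(\langle Z,u_s\rangle+\langle Z',u_x\rangle+\langle Z,Au\rangle\bigr)\,dx.
$$
Here $u^{[1]}(s,0)$ is taken from the right. This functional has rate $a^2/4$ in the antidual of $\cW(\mathbb R)$.

For $x<\pi$, let $\om(x)$ be the supremum of the numbers $c$ such that $\|u(s)\|_{L_2(\mathcal I)}$ has rate $c$ for some neighborhood $\mathcal I$ of $x$. The function $\om$ is lower semicontinuous and takes values in $[0,\infty]$. Moreover, $\om(x)\ge a^2/4$ for $x<0$. If $\om(x)>0$, then $f=0$ near $x$. So it suffices to prove that $\om>0$ on $[0,a_0]$ for every $a_0\in(0,a)$.

\smallskip

{\bf Step 2.} Fix $\eps>0$ with $a_1:=a_0+\eps<a$, and take $\Psi$ from Lemma~\ref{lem:weight}. Suppose that $\om$ vanishes somewhere in $[0,a_0]$. Then the compact set
$$
\{(x,\theta)\colon-\eps\le x\le\theta\le a_0,\ \ \om(x)\le\Psi(\theta-x)\}
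$$
is not empty. Choose a point $(x_0,\theta)$ of this set with the least $\theta$, and put $\psi(x)=\Psi(\theta-x)$. Since $\Psi<a^2/4$ on $[0,a_1]$, we have $x_0\ge0$. For $-\eps\le x<\theta$, the minimality of $\theta$ gives $\om(x)\ge\psi(x)$. For $x\ge\theta$ close to $\theta$, the same inequality holds because $\psi(x)\le0$. Thus
\begin{equation}\label{touch}
\om\ge\psi\ \text{ near }x_0,\qquad 0\le\om(x_0)=\psi(x_0)<a^2/4.
\end{equation}

{\bf Step 3.} For the function $\psi(x)/t$, we have $p=F(\theta-x)/t^2$. By \eqref{ode}, at the point $(x_0,1)$,
$$
p_t+2\psi'p_x=-2F+2\Psi'F'=6K\Psi'F,\qquad0<F\le(\Psi')^2.
$$
Consequently, for small $\nu>0$, the function
$$
\phi(x,t):=\psi(x)/t-\nu\bigl((x-x_0)^2+(t-1)^2\bigr)
$$
satisfies \eqref{convex}. Indeed, the added term does not change the first derivatives at $(x_0,1)$.

Let $\chi(x,t)$ be a smooth function supported in the disk of radius $2\rho$ about $(x_0,1)$ and equal to $1$ in the disk of radius $\rho$. We take $\rho$ so small that Theorem~\ref{thm:carl} applies, and that $x<\pi$, $\om\ge\psi$, and $\psi<a^2/4$ on $\mathcal I_0=[x_0-2\rho,x_0+2\rho]$. A finite covering of $\mathcal I_0$ shows that
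\begin{equation}\label{apriori}
\|\exp(\psi/s)u(s)\|_{L_2(\mathcal I_0)}=O(\exp(\eta/s))\quad\text{for every }\eta>0.
\end{equation}
Put $u^\tau(x,t)=u(t/\tau,x)$. Then
$$
(\tau\partial_t+\ell)(\chi u^\tau)=\chi\,g(t/\tau)+(\tau\chi_t+\chi_{xx})u^\tau-2(\chi_xu^\tau)_x.
$$
Multiply this by $\exp(\tau\phi)$ and estimate the norm $\|\cdot\|_k^*$. The first term is exponentially small in $\tau$, since $\max_{\mathcal I_0}\psi<a^2/4$. The other two terms are bounded by $C\tau$ times the $L_2$-norm of $\exp(\tau\phi)u^\tau$ over $\operatorname{supp}\nabla\chi$. On that set $\phi\le\psi/t-\nu\rho^2$, so they are exponentially small by \eqref{apriori}. Theorem~\ref{thm:carl} now yields
$$
\|\exp(\tau\phi)\chi u^\tau\|=O(\exp(-2c\tau))\quad\text{for some }c>0.
$$

Choose a neighborhood $\mathcal I$ of $x_0$ and a number $t_0<1$ such that $\chi=1$ and $\phi\ge\psi(x_0)-c$ on $\mathcal I\times(t_0,1)$. The $L_2$-norm of $u^\tau$ over this rectangle is $O(\exp(-(\psi(x_0)+c)\tau))$. Lemma~\ref{lem:interp} with $s=1/\tau$ gives $\om(x_0)\ge\psi(x_0)+c$. This contradicts \eqref{touch}.
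\end{proof}

\begin{cor}\label{cor:complete}
The vectors $(\Gamma E(\Delta))^*g$, where $g\in\mathfrak G$ and $\Delta$ is a bounded Borel set, are complete in $\cH$. In the case \eqref{sep}, the same is true for $(V_1^\perp E(\Delta))^*g$, $g\in\fH_{-1/2}$.
\end{cor}

\begin{proof}
If $f$ is orthogonal to these vectors, then $\Gamma E(\Delta)f=0$ for all bounded $\Delta$. Approximating $\exp(-s\la)$ by step functions, we get $\Gamma\exp(-sL)f=0$. Theorem~\ref{thm:ucp} with $b=0$, $a=\pi$ gives $f=0$. In the case \eqref{sep}, we have $\langle Y(0),Y^{[1]}(0)\rangle=0$ on $\mathcal D(L)$. So $V_1^\perp Y=0$ implies $\Gamma Y=0$, and the same proof applies.
\end{proof}

\section{Inverse problem}

In this section, $\fH$ and $\Lambda$ are fixed, and we study the following problem.

\begin{ip}
Given the spectral data $\al$, find the potential $Q$ and the boundary conditions.
\end{ip}

Let $\tilde L$ be a second operator of the same class, with coefficients $\tilde A,\tilde B,\tilde\sigma,\tilde T,\tilde H$. A tilde marks the objects related to $\tilde L$. In particular, $\tilde\Gamma$ involves the quasi-derivative generated by $\tilde\sigma$.

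\begin{thm}\label{thm:uniq}
If $\al=\tilde\al$, then $L=\tilde L$. In particular, $T=\tilde T$, and $Q=\tilde Q$ in the sense that the distributions $\langle e,Qe'\rangle$ and $\langle e,\tilde Qe'\rangle$ coincide for all $e,e'\in\fH_1$.

If $A+B=\tilde A+\tilde B$, then the equality $\al=\tilde\al$ is equivalent to
\begin{equation}\label{gauge}
\sigma=\tilde\sigma+H^\diamond\ \ \text{a.e.},\qquad T=\tilde T,\qquad H=\tilde H+T\diag(0,H^\diamond)\,T,
\end{equation}
where $H^\diamond$ is a bounded self-adjoint operator in $\fH$ such that $\diag(H^\diamond,0)\,T=0$.
\end{thm}

For separated conditions, the reduced data are enough, even though $T_1$ is unknown.

\begin{thm}\label{thm:sep}
If $L$ and $\tilde L$ both have boundary conditions of the form \eqref{sep}, then Theorem~\ref{thm:uniq} holds with $\al^\circ$, $\tilde\al^\circ$ in place of $\al$, $\tilde\al$.
\end{thm}

In this case \eqref{gauge} reads
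$$
\sigma=\tilde\sigma+H^\diamond,\quad T_1=\tilde T_1,\quad T_2=\tilde T_2,\quad H_2=\tilde H_2-T_2H^\diamond T_2,\quad H^\diamond=T_1^\perp H^\diamond T_1^\perp .
$$
So, for $\fH=\mathbb C^m$ and $A=B=\tilde A=\tilde B=0$, Theorem~\ref{thm:sep} is \cite[Theorem~6.1]{B1}. Both theorems follow from the next lemma.

\begin{lem}\label{lem:U}
Let $U$ be a unitary operator in $\cH$ such that $UL=\tilde LU$ and $\tilde\Gamma U=\Gamma$ on $\mathcal D(L)$. Then $U=I$.
\end{lem}

\begin{proof}
Let $b_*\in[0,\pi]$ be the largest number such that $U=I$ on the functions supported in $[0,b_*]$. Since $U$ is unitary, $Uf=f$ on $(0,b_*)$ for every $f\in\cH$. Take $b=0$ or $0<b<b_*$, and put $d=(b+\pi)/2$. We will prove that $b_*\ge d$. This gives first $b_*>0$ and then $b_*=\pi$.

Let $P_c$ be the multiplication by the indicator of $(0,c)$, and let $V:=P_dUP_d$.

\smallskip

{\bf Step 1.} We show that $V$ commutes with multiplication by bounded scalar functions. Let $b<c<d$ and $a=c-b$, and let $f$ be supported in $[c,d]\subset[b+a,\pi-a]$. Put
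$$
u=\exp(-sL)f,\qquad\tilde u=Uu=\exp(-s\tilde L)Uf .
$$
If $b=0$, then $\tilde\Gamma\tilde u=\Gamma u$. If $b>0$, then $\tilde u=u$ near $b$. In both cases, Lemma~\ref{lem:DG} and \eqref{trace}, with arbitrarily small $\eps$, show that $\tilde\Gamma_b\tilde u$ has rate $a^2/4$. By Theorem~\ref{thm:ucp}, $Uf=0$ on $(b,c)$. Also $Uf=f=0$ on $(0,b)$. Thus $P_cV(I-P_c)=0$.

The hypotheses are symmetric, so the same holds for $V^*$. Hence $V$ commutes with $P_c$ for $b<c<d$. For the other values of $c$ this is obvious, and the claim follows.

\smallskip

{\bf Step 2.} We show that $V$ acts as a constant operator. The operator $U$ maps $\mathcal V$ onto $\tilde{\mathcal V}$ and preserves the forms. Let $Y,Z\in\cW$ have compact supports in $(0,d)$. By Step~1, $VY$ and $V^*Z$ also have compact supports in $(0,d)$. On $(0,d)$ they coincide with $UY$ and $U^*Z$, so they belong to $\cW$. Therefore
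$$
\tilde\fl(Z,VY)=\tilde\ft(Z,UY)=\ft(U^*Z,Y)=\fl(V^*Z,Y).
$$
Apply this to the pairs $(xZ,Y)$ and $(Z,xY)$, subtract, and use \eqref{comm} with $\chi(x)=x$. After integration by parts, we get $(Z,(VY)')=(V^*Z,Y')$. Hence $(VY)'=VY'$.

Take $Y=\chi e$, where $e\in\fH_1$ and $\chi\in C_0^\infty(0,d)$. On an interval where $\chi=1$, the function $VY$ is then constant. By Step~1, this constant depends only on $e$. Denote it by $U_0e$. Step~1 and continuity give $V(\chi e)=\chi\,U_0e$ for all $\chi\in L_2(0,d)$.

\smallskip

{\bf Step 3.} We show that $U_0e=e$. For $b>0$ this is clear, so let $b=0$. Fix a smooth function $\chi$, supported in $[0,d)$ and equal to $1$ near $0$. Put $Z_k=\chi(x)\exp(-kx)e$, $k\ge1$. For $Y\in\mathcal D(L)$, formula \eqref{green} and integration by parts give
\begin{multline*}
(Z_k,(L+k^2)Y)=\langle e,Y^{[1]}(0)+kY(0)\rangle\\+(k^2Z_k-Z_k'',Y)+\int_0^\pi\langle Z_k,AY\rangle\,dx+\fb(Z_k,Y).
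\end{multline*}
Here $\|k^2Z_k-Z_k''\|$ and $\|\Lambda Z_k\|$ are bounded, and $\|Z_k\|_{\cW}+k\|Z_k\|=O(k^{1/2})$. By \eqref{estb} and \eqref{pos}, the second line is at most
$$
C(\|Y\|_{\cW}+k\|Y\|)\le Ck^{-1}\|(L+k^2)Y\|
$$
in absolute value. Write the same identity for $\tilde L$ and $UY$, and subtract. The boundary terms cancel, so $\|Z_k-U^*Z_k\|=O(k^{-1})$. Consequently,
$$
|U_0e-e|\,\|\chi\exp(-kx)\|_{L_2}=\|VZ_k-Z_k\|=O(k^{-1}).
$$
The norm of $\chi\exp(-kx)$ is of exact order $k^{-1/2}$, and so $U_0e=e$.

Thus $V=P_d$. Since $U$ is isometric, $UP_d=P_d$, that is, $b_*\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Put $h_{\Delta,g}=(\Gamma E(\Delta))^*g$. Then
$$
(h_{\Delta,g},h_{\Delta',g'})=(g,\al(\Delta\cap\Delta')g')_{\mathfrak G},\qquad E(\Delta')h_{\Delta,g}=h_{\Delta\cap\Delta',g}.
$$
Suppose that $\al=\tilde\al$. By Corollary~\ref{cor:complete}, the map $h_{\Delta,g}\mapsto\tilde h_{\Delta,g}$ extends to a unitary operator $U$. It satisfies $UE(\Delta)=\tilde E(\Delta)U$ and $\tilde\Gamma\tilde E(\Delta)U=\Gamma E(\Delta)$. Letting $\Delta$ increase to $\mathbb R$, we obtain the hypotheses of Lemma~\ref{lem:U}. Hence $L=\tilde L$, and $\Gamma=\tilde\Gamma$ on $\mathcal D(L)$.

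It follows that $\mathcal V=\tilde{\mathcal V}$ and $\ft=\tilde\ft$. The first equality gives $\mathcal R=\tilde{\mathcal R}$, and so $T=\tilde T$. In the second one, take $Z=\chi e$ and $Y=\chi_1e'$, where $\chi,\chi_1\in C_0^\infty(0,\pi)$ and $\chi_1=1$ on $\operatorname{supp}\chi$. This gives $Q=\tilde Q$.

Let $A+B=\tilde A+\tilde B$. Then $(\sigma-\tilde\sigma)'=0$, so $\sigma-\tilde\sigma$ is a.e. equal to a bounded self-adjoint operator $H^\diamond$. Hence
$$
\fl(Z,Y)-\tilde\fl(Z,Y)=\langle Z(0),H^\diamond Y(0)\rangle-\langle Z(\pi),H^\diamond Y(\pi)\rangle .
$$
By \eqref{green}, the equality $\Gamma=\tilde\Gamma$ means that $H^\diamond Y(0)=0$ on $\mathcal D(L)$. By density, this holds on $\mathcal V$, that is, $\diag(H^\diamond,0)T=0$. Now $\ft=\tilde\ft$ gives the formula for $H$ in \eqref{gauge}. Conversely, the same identity shows that \eqref{gauge} implies $\ft=\tilde\ft$ and $\Gamma=\tilde\Gamma$ on $\mathcal D(L)$, and so $\al=\tilde\al$.
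\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
As above, the equality $\al^\circ=\tilde\al^\circ$ yields a unitary operator $U$ with $UL=\tilde LU$ and $\tilde V_1^\perp U=V_1^\perp$. It suffices to show that $\tilde\Gamma U=\Gamma$.

Put $\mathcal R_1=\Ran T_1\cap\fH_{1/2}$. For $e\in\fH_{1/2}$, choose $Z\in\cW$ with $Z(0)=e$ and $Z(\pi)=0$. By \eqref{green},
$$
\langle e,V_1^\perp Y\rangle=\langle e,Y(0)\rangle-\fl(Z,Y)+(Z,LY),\qquad Y\in\mathcal D(L).
$$
The first two terms on the right are bounded by $C\|L^{1/2}Y\|$. The third one admits such a bound if and only if $Z\in\mathcal D(L^{1/2})=\mathcal V$, that is, $e\in\mathcal R_1$. Since $U$ preserves both $V_1^\perp Y$ and $\|L^{1/2}Y\|$, we get $\mathcal R_1=\tilde{\mathcal R}_1$.

For $\tilde Y=UY$, we have $Y(0)-\tilde Y(0)=\tilde Y^{[1]}(0)-Y^{[1]}(0)$. The left-hand side belongs to $\mathcal R_1$, and the right-hand side annihilates $\mathcal R_1$. So both sides vanish.
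\end{proof}

\section{Sharpness}

In this section, one example shows that the exponents in (A) and (B) cannot be improved.

\begin{thm}\label{thm:sharp}
There exist an operator $\Lambda\ge I$ in $l_2$ with compact inverse and a function $B(x)$, whose values are symmetric operators of rank at most two, with the following properties.
\begin{itemize}
\item[(i)] $\Lambda^{-r}B(x)\Lambda^{-r}$ is bounded uniformly in $x$ for every $r>3/4$.
\item[(ii)] $\Lambda^{-1}B(x)\Lambda^{-1}$ has the modulus of continuity $O(h\log^2h)$ as $h\to0$.
\item[(iii)] There is a nonzero smooth function $\tilde\sigma$, satisfying {\rm(S)} and compactly supported in $(0,\pi)$, such that the potentials $Q=\Lambda^2+B$ and $\tilde Q=Q+\tilde\sigma'$ have the same eigenvalues and the same spectral data for every boundary condition \eqref{bc}.
\end{itemize}
\end{thm}

By (i) with $r<1$, the operators in (iii) are defined by closed forms as in Section~2, and their spectra are discrete. Taking $A=\Lambda^2$, we see that the order $3/2$ in (B) cannot be increased. Taking $\Lambda^2+B$ as the leading coefficient, we see that the Lipschitz condition in (A) cannot be replaced by a H\"older condition with exponent less than $1$.

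The proof combines two known devices. The first is the transfer of a solution to higher and higher modes, as in the examples of Pli\'s, Miller, and Filonov \cite{Plis,Mil,Fil}. The second is the double commutation transform (see \cite{CK} for the matrix case).

\begin{proof}
{\bf Step 1.} We construct an eigenfunction with compact support. Let $\{e_n\}_{n\ge2}$ be an orthonormal basis, and put
$$
\Lambda e_n=\mu_ne_n,\qquad\mu_n=n^2\log^2n,\qquad\de_n=(n\log^2n)^{-1}.
$$
Then $\mu_n\de_n=n$ and $\mu_{n+1}-\mu_n=O(\de_n^{-1})$. Choose $n_0$ with $\sum_{n\ge n_0}\de_n<1$. Put $x_{n_0}=2$, $x_{n+1}=x_n+\de_n$, and $x_\infty=\lim x_n<3$.

Fix a smooth function $\eta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. On $[x_n,x_{n+1}]$, put $\eta_n(x)=\eta((x-x_n)/\de_n)$ and
$$
\mu(x)=\mu_n+(\mu_{n+1}-\mu_n)\eta_n,\qquad\theta(x)=\cos\bigl(\tfrac\pi2\eta_n\bigr)e_n+\sin\bigl(\tfrac\pi2\eta_n\bigr)e_{n+1}.
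$$
On $[\pi/2,2]$, let $\theta=e_{n_0}$, and let $\mu\ge0$ be smooth, equal to $0$ near $\pi/2$ and to $\mu_{n_0}$ near $2$. On $[\pi/2,x_\infty)$, define
\begin{gather*}
X=\exp\Bigl(-\int_{\pi/2}^x\mu\Bigr)\theta,\qquad\xi=(\mu^2-\mu'-\Lambda^2)\theta-2\mu\theta'+\theta'',\\
B=\xi\theta^\dagger+\theta\xi^\dagger-\langle\theta,\xi\rangle\theta\theta^\dagger.
\end{gather*}
Extend $X$ and $B$ by zero to $[x_\infty,\pi]$, and then evenly about $\pi/2$. All coordinates are real and $|\theta|=1$, so $B\theta=\xi$. This means that
$$
\ell X=-X''+(\Lambda^2+B)X=0 .
$$
On $[x_n,x_{n+1}]$, we have $|X|\le\exp(-\sum_{n_0\le j<n}j)$, while the derivatives of $\mu$ and $\theta$ grow polynomially in $n$. Hence $X\in C_0^\infty((0,\pi);\fH_r)$ for every $r$.

On the same interval, $B$ acts in the span of $e_n,e_{n+1}$, vanishes near the endpoints, and satisfies
$$
\|B\|\le C\mu_n/\de_n=C\mu_n^2/n,\qquad\|B'\|\le C\mu_n/\de_n^2=C\mu_n^2\log^2n .
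$$
The first bound gives (i). By the second one, $\Lambda^{-1}B\Lambda^{-1}$ has the Lipschitz constant $O(\log^2\de_n)$ on this interval of length $\de_n$. Since it vanishes at all the points $x_n$, we get (ii).

\smallskip

{\bf Step 2.} Put
$$
\beta=\Bigl(1+\int_0^x|X|^2\Bigr)^{-1},\qquad\tilde\sigma=-2\beta XX^\dagger,\qquad\mathcal UY=Y-\beta X\int_0^x\langle X,Y\rangle .
$$
The operator $\tilde L=L+\tilde\sigma'$ has the domain $\mathcal D(L)$, and $\mathcal U$ preserves this domain. Since $\beta'=-\beta^2|X|^2$, we have
$$
\tilde\sigma'\beta X=\beta''X+2\beta'X'=-\ell(\beta X).
$$
Thus $\mathcal UX=\beta X$ satisfies $\tilde\ell(\beta X)=0$. Using this and $\ell X=0$, we obtain, for $Y\in\mathcal D(L)$,
$$
\tilde\ell\,\mathcal UY=\ell Y+\beta X\bigl(\langle X,Y'\rangle-\langle X',Y\rangle\bigr)=\mathcal U\ell Y.
$$
Moreover, $|\mathcal UY|^2=|Y|^2-\bigl(\beta\,|\int_0^x\langle X,Y\rangle|^2\bigr)'$. Integration and polarization give
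$$
(\mathcal UZ,\mathcal UY)=(Z,Y)-\beta(\pi)(Z,X)(X,Y).
$$

Complete $X/\|X\|$ by functions $Y_n$ to an orthonormal basis of eigenfunctions of $L$. The operator $\mathcal U$ is invertible, since $I-\mathcal U$ is a Volterra operator. Hence $\beta X/\|\beta X\|$ and the functions $\mathcal UY_n$ form an orthonormal basis of eigenfunctions of $\tilde L$, with the same eigenvalues. Near both endpoints, $\mathcal UY_n=Y_n$, $X=0$, and $\tilde\sigma=0$. This proves (iii).
\end{proof}

\section{Appendix}

In this section, we describe two classes of operators covered by Theorem~\ref{thm:uniq}.

First, consider a metric graph with finitely or countably many edges of length $\pi$, oriented arbitrarily. Let the edge potentials be $\sigma_j'$, where the $\sigma_j$ are real and $\sup_j|\sigma_j|\in L_2(0,\pi)$. Take $\fH=l_2$ over the set of edges, $\Lambda=I$, $A=B=0$, and $\sigma=\diag\{\sigma_j\}$. Self-adjoint matching conditions with uniformly bounded coefficients have the form \eqref{bc}. By Theorem~\ref{thm:uniq}, the data at the initial points of the edges determine the potentials and all the matching conditions. The graph need not be bipartite, and its spectrum need not be discrete.

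Second, let $\Omega\subset\mathbb R^d$, $d\ge2$, be any bounded open set. In the cylinder $(0,\pi)\times\Omega$, consider the operator
\begin{equation}\label{pde}
-\partial_x^2-\operatorname{div}_y\bigl(g(x,y)\nabla_y\bigr)+q(x,y),\qquad q=q_0+\partial_x\sigma,
\end{equation}
with the Dirichlet boundary condition. Let $g$ be real, symmetric, bounded, uniformly positive definite, measurable in $y$, and Lipschitz in $x$ uniformly in $y$. Let $q_0\in L_\infty((0,\pi);L_{2d/3}(\Omega))$ and $\sigma\in L_2((0,\pi);L_\infty(\Omega))$ be real.

\begin{cor}
The eigenvalues of \eqref{pde}, together with the normal quasi-derivatives of an orthonormal basis of eigenfunctions on the single base $\{0\}\times\Omega$, determine $g$ and $q$.
\end{cor}

\begin{proof}
Take $\fH=L_2(\Omega)$, let $\Lambda^2=I-\Delta$ with the Dirichlet condition, and put $T=0$. Conditions (A) and (S) are immediate. Extension by zero and the Sobolev embedding give $\fH_{3/4}\subset L_{4d/(2d-3)}(\Omega)$. So the multiplication by $q_0$ satisfies (B), by H\"older's inequality. Theorem~\ref{thm:uniq} yields $Q=\tilde Q$.

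Test this equality with $e=e'=\chi(y)\exp(i\xi\cdot y)$, where $\chi\in C_0^\infty(\Omega)$ is real and $\xi\in\mathbb R^d$. The terms quadratic in $\xi$ give $g=\tilde g$. Then $q=\tilde q$.
\end{proof}

\end{document}
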